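# Periodic solutions of completely resonant wave equations by the contraction principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Gentile, Mastropietro and Procesi proved that the equation $u_{tt}-u_{xx}=\varphi(u)$, with Dirichlet conditions and an odd analytic nonlinearity having a non-zero cubic term, has small analytic periodic solutions for a set of frequencies of asymptotically full measure. We give a short self-contained proof, which uses neither Lindstedt series nor a Nash–Moser scheme. We subtract one scalar counterterm from the nonlinearity and weaken the norm on the sparse set of Fourier modes where the divisors are small. No regularity is then lost, and a single contraction solves the Q and P equations together.*

## 1. Introduction

This paper concerns small time-periodic solutions of the string equation

$$
u_{tt}-u_{xx}=\varphi(u),\qquad u(0,t)=u(\pi,t)=0, \tag{1.1}
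$$

where $\varphi(u)=\Phi u^3+O(u^5)$ is odd and real analytic near the origin, and $\Phi\neq0$. The problem is completely resonant, since every solution of the linearized equation has period $2\pi$.

In finite dimension, periodic orbits near a resonant equilibrium were found by Weinstein [14]. For (1.1) there are two further obstacles: the bifurcation equation is infinite-dimensional, and for almost every frequency there are small divisors. Craig and Wayne [8] overcame the second one for wave equations which are not completely resonant. It disappears for rational frequencies, as in the work of Rabinowitz [13], and for the zero-measure sets of frequencies used in [12], [3], [4]. For the cubic equation, Ficek [10] has recently given an elementary construction of an infinite family of solutions with explicit frequencies.

A set of frequencies of asymptotically full measure was first obtained for (1.1) by Gentile, Mastropietro and Procesi [11], by resumming a Lindstedt series. Berti and Bolle [5], [6] gave another proof. They reduce the bifurcation equation to finite dimension and solve the range equation by a Nash–Moser iteration, inverting a linearized operator and excluding parameters at every step. Their method also covers nonlinearities which depend on $x$, or are not odd, or are not analytic; these are not considered here.

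We show that the theorem of [11] follows from the contraction principle. The small divisors cost a fraction of a derivative, but only on a sparse set $S$ of Fourier modes. On all the other modes, inverting the wave operator gains a larger fraction. We therefore ask for slightly less decay on $S$ than elsewhere. The only dangerous terms of the nonlinearity are then those which carry a mode of $S$ to a mode of $S$. If the two modes differ, they are far apart, and the decay of the other factors pays for the loss. The terms in which they coincide add up to a multiple of the unknown, which we move to the linear part.

Several ingredients have been used before. The separation of the small divisors and the use of a single counterterm appear in [11, Section 7] and in [5], and our Diophantine conditions are a variant of those in [5]. Norms adapted to the symbol of the linear operator, and the subtraction of a mean value from the nonlinearity, are familiar from Bourgain's work on the Cauchy problem [7]. In other small divisor problems, Delort [9] and Alazard and Shao [1] replaced the Nash–Moser scheme by an ordinary iteration, using paradifferential calculus.

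Our contribution is the pair of norms (4.1) and the elementary estimate of Lemma 5. With them there is no multiscale analysis, no conjugation, no linearized operator with small divisors to invert, and no sequence of parameter sets. Besides the contraction principle we use only the Fredholm alternative and basic facts about ordinary differential equations.

To state the result, set

$$
F=|\Phi|,\qquad \sigma=\operatorname{sgn}\Phi,\qquad \omega=\omega_\varepsilon=\sqrt{1-\sigma\varepsilon},
$$

and write $\langle\cdot\rangle$ for the average of a periodic function of one or two variables. Let $a_0$ be any non-zero odd $2\pi$-periodic solution of

$$
\ddot a_0=-3\langle a_0^2\rangle a_0-a_0^3, \tag{1.2}
$$

for instance the elliptic sine used in [3], [11]. Such solutions exist and are analytic (Appendix A1). Fix $\kappa>0$ such that the Fourier coefficients of $a_0$ are $O(e^{-2\kappa|n|})$, and put

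$$
u_0(x,t)=a_0(t+x)-a_0(t-x).
$$

For $k=(n,m)\in\mathbb Z^2$ let $|k|=|n|+|m|$. For $U=\sum_kU_ke^{i(nt+mx)}$ and $r\ge0$ let

$$
\|U\|_r=\sum_k|U_k|\,e^{r|k|}.
$$

Then $\|UV\|_r\le\|U\|_r\|V\|_r$. We denote by $\mathcal A_r$ the Banach space of real functions with finite norm which are even in $t$ and odd in $x$. It contains $u_0$ when $r<\kappa$.

**Theorem.** *Let $0<\kappa'<\kappa$. There are constants $\varepsilon_0,C>0$ and, for each integer $j\ge1$, a Borel set $\mathcal E_j\subset(0,\varepsilon_0/j^2]$ with*

$$
\operatorname{meas}\big((0,\delta]\setminus\mathcal E_j\big)\le C\delta^{9/8}\qquad\text{for }0<\delta\le\varepsilon_0/j^2, \tag{1.3}
$$

*such that for every $\varepsilon\in\mathcal E_j$ the problem (1.1) has an analytic solution of period $2\pi/(j\omega_\varepsilon)$, of the form*

$$
u_{\varepsilon,j}(x,t)=j\sqrt{\varepsilon/F}\;U(jx,j\omega_\varepsilon t), \tag{1.4}
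$$

*where $U\in\mathcal A_{\kappa'}$ and*

$$
\|U-u_0\|_{\kappa'}\le Cj^2\varepsilon. \tag{1.5}
$$

*If $\varphi(u)=\Phi u^3$, the set $\mathcal E_1$ and the function $U$ found for $j=1$ serve for all $j$, so that the factors $j^2$ can be dropped.*

This contains the theorem of [11]. By (1.3), $\mathcal E_j$ has density one at the origin. By (1.5),

$$
\big\|u_{\varepsilon,j}-j\sqrt{\varepsilon/F}\,u_0(jx,j\omega_\varepsilon t)\big\|\le C_j\,j\,\varepsilon\sqrt\varepsilon,\qquad C_j=Cj^2/\sqrt F,
$$

where the norm is $\|\cdot\|_{\kappa'}$ in the variables $(jx,j\omega_\varepsilon t)$, or equivalently $\|\cdot\|_{\kappa'/j}$ in the variables $(x,\omega_\varepsilon t)$. The statement in [11] does not display the dependence of the constant on $j$, and the sign $\sigma$ enters the frequency only in Section 8 there. We check in Section 7 that both are necessary.

Fix $j$ and write $\eta=j^2\varepsilon$. If $U\in\mathcal A_{\kappa'}$, the function (1.4) satisfies the boundary conditions. It solves (1.1) when $\omega^2U_{tt}-U_{xx}=\sigma\varepsilon f_\eta(U)$, where

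$$
f_\eta(U)=\frac{\varphi\big(\sqrt{\eta/F}\,U\big)}{\Phi\,(\eta/F)^{3/2}}=\sum_{p\ge3,\ p\text{ odd}}c_p\,\eta^{(p-3)/2}\,U^p,\qquad c_3=1,\quad|c_p|\le C^p. \tag{1.6}
$$

Split $\mathbb Z^2\setminus\{0\}$ into $\mathcal Q=\{|n|=|m|\neq0\}$ and $\mathcal P=\{|n|\ne|m|\}$, and define the *divisors*

$$
d_k=d_k(\varepsilon)=\frac{m^2-\omega^2n^2}{\sigma\varepsilon}=n^2+\sigma\,\frac{m^2-n^2}{\varepsilon}. \tag{1.7}
$$

The mode $k=0$ is absent by parity, so we have to solve

$$
\begin{aligned}
&\mathrm Q:\qquad n^2U_k=[f_\eta(U)]_k,\qquad k\in\mathcal Q,\\
&\mathrm P:\qquad d_kU_k=[f_\eta(U)]_k,\qquad k\in\mathcal P.
\end{aligned} \tag{1.8}
$$

Throughout, $0<\varepsilon\le\eta\le\varepsilon_0\le1/9$, and $\varepsilon_0$ will be decreased finitely many times. The constants $C$ and $C_0$ depend only on $\varphi,a_0,\kappa,\kappa'$. In particular they do not depend on $j$, $\varepsilon$ or $\varepsilon_0$.

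## 2. The fixed point equation

Consider first the Q equation. Let $K$ be the Fourier multiplier equal to $1/n^2$ on $\mathcal Q$ and to zero elsewhere. The equation says that $U$ and $K[f_\eta(U)]$ have the same coefficients on $\mathcal Q$. The next lemma is proved in Appendix A2.

**Lemma 1.** *One has $u_0=K[u_0^3]$. For $0\le r<\kappa$, the operator $Lh=h-3K[u_0^2h]$ has a bounded inverse on $\mathcal A_r$.*

In the P equation we subtract a multiple of $U$ from both sides.

**Definition 1.** *The counterterm and the renormalized nonlinearity are*

$$
\nu_\eta(U)=\langle f_\eta'(U)\rangle,\qquad N_\eta(U)=f_\eta(U)-\nu_\eta(U)\,U.
$$

The P equation becomes

$$
\big(d_k-\nu_\eta(U)\big)U_k=[N_\eta(U)]_k,\qquad k\in\mathcal P. \tag{2.1}
$$

The factor on the left depends on the unknown and might vanish. We therefore replace the function $1/z$ by the *truncated propagator*

$$
g_k(z)=\frac{z}{\max\{z^2,|k|^{-1/4}\}},\qquad z\in\mathbb R.
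$$

It equals $1/z$ for $|z|\ge|k|^{-1/8}$, and for all $z,z'$ it satisfies

$$
|g_k(z)|\le|k|^{1/8},\qquad|g_k(z)-g_k(z')|\le|k|^{1/4}|z-z'|. \tag{2.2}
$$

For $\mu\in\mathbb R$, let $G_\varepsilon(\mu)$ be the Fourier multiplier equal to $g_k(d_k(\varepsilon)-\mu)$ on $\mathcal P$ and to zero elsewhere. Like $K$, it preserves reality and the two parities. We shall solve

$$
U=K[U^3]+R_\varepsilon(U),\qquad R_\varepsilon(U)=K[f_\eta(U)-U^3]+G_\varepsilon\big(\nu_\eta(U)\big)N_\eta(U). \tag{2.3}
$$

**Definition 2.** *A pair $(\varepsilon,\mu)$ is Diophantine if*

$$
|d_k(\varepsilon)-\mu|\ge|k|^{-1/8}\qquad\text{for all }k\in\mathcal P. \tag{2.4}
$$

*We denote by $\mathcal D$ the set of $\varepsilon\in(0,\varepsilon_0/j^2]$ for which $(\varepsilon,0)$ is Diophantine.*

Suppose that $U$ solves (2.3) and that $(\varepsilon,\nu_\eta(U))$ is Diophantine. Then the truncation has no effect. The components of (2.3) on $\mathcal Q$ give the Q equation and those on $\mathcal P$ give (2.1), so $U$ solves (1.8).

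The proof thus has two steps. The first, carried out in Sections 3 to 5, is to solve (2.3).

**Proposition 1.** *If $\varepsilon_0$ is small enough, then for every $\varepsilon\in\mathcal D$ the equation (2.3) has a solution $U_\varepsilon\in\mathcal A_{\kappa'}$ with $\|U_\varepsilon-u_0\|_{\kappa'}\le C\eta$. On $\mathcal D$, the function $\mu(\varepsilon)=\nu_\eta(U_\varepsilon)$ satisfies*

$$
|\mu(\varepsilon)|\le C_0,\qquad|\mu(\varepsilon)-\mu(\varepsilon')|\le C_0\Big|\frac1\varepsilon-\frac1{\varepsilon'}\Big|. \tag{2.5}
$$

The second step, in Section 6, is to show that (2.4) rarely fails.

**Proposition 2.** *Let $\varepsilon_0$ be small enough in terms of $C_0$. Let $E\subset(0,\varepsilon_0]$ be a Borel set and let $\mu:E\to\mathbb R$ satisfy (2.5). For $0<\delta\le\varepsilon_0$, the values $\varepsilon\in E\cap(0,\delta]$ for which $(\varepsilon,\mu(\varepsilon))$ is not Diophantine form a Borel set of measure at most $C\delta^{9/8}$.*

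*Proof of the Theorem.* Let $\mathcal E_j$ be the set of $\varepsilon\in\mathcal D$ for which $(\varepsilon,\nu_\eta(U_\varepsilon))$ is Diophantine. For these values $U_\varepsilon$ solves (1.8) and satisfies (1.5). To obtain (1.3), apply Proposition 2 twice: with $E=(0,\varepsilon_0/j^2]$ and $\mu=0$, and then with $E=\mathcal D$ and the function $\mu$ of Proposition 1. If $\varphi(u)=\Phi u^3$, the equations (1.8) do not contain $j$, which gives the last assertion. ∎

## 3. Small divisors: the singular sites

**Definition 3.** *The set of singular sites is $S=S_\varepsilon=\{k\in\mathcal P:\ |d_k|<|k|^{1/2}\}$.*

Put $\Delta_k=\big||m|-\omega|n|\big|=\min_\pm|m\pm\omega n|$. Since $\varepsilon|d_k|=\Delta_k\,(|m|+\omega|n|)$ and $1/2\le\omega\le2$, we have

$$
\tfrac12|k|\,\Delta_k\le\varepsilon|d_k|\le2|k|\,\Delta_k. \tag{3.1}
$$

**Lemma 2.** *Let $k\in\mathcal P$.*

*(i) If $|k|\le1/(2\varepsilon)$, then $|d_k|\ge|k|/(2\varepsilon)$.*

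*(ii) If $k\notin S$, then $|d_k|\ge(2\varepsilon)^{-1/8}|k|^{3/8}$.*

*(iii) If $k\in S$, then $|k|>1/(2\varepsilon)$, $\ \Delta_k\le2\varepsilon|k|^{-1/2}$, and $\min\{|n|,|m|\}\ge|k|/3$.*

*Proof.* On $\mathcal P$ one has $|m^2-n^2|\ge|k|$. Hence $|d_k|\ge|k|/\varepsilon-|k|^2$, which gives (i).

Statement (ii) follows from (i) if $|k|\le1/(2\varepsilon)$, and from $|d_k|\ge|k|^{1/2}$ otherwise.

In (iii), the first bound follows from (i) and the second from (3.1). As $|\omega-1|\le\varepsilon$, we then get

$$
\big||m|-|n|\big|\le\Delta_k+\varepsilon|n|\le3\varepsilon|k|\le|k|/3,
$$

which implies the third. ∎

**Lemma 3.** *If $\varepsilon\in\mathcal D$ and $k,k'$ are distinct points of $S$, then $|k|^{3/8}\le10\,|k-k'|$.*

*Proof.* Let $l=k-k'$. We may assume $|l|<|k|/3$. Then $|k'|\ge2|k|/3$, and by Lemma 2(iii) the points $k$ and $k'$ lie in the same open quadrant. The minima defining $\Delta_k$ and $\Delta_{k'}$ are therefore attained with the same sign, so that

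$$
\Delta_l\le\Delta_k+\Delta_{k'}\le5\varepsilon|k|^{-1/2}.
$$

Moreover $|d_l|\ge|l|^{-1/8}$. For $l\in\mathcal P$ this holds because $\varepsilon\in\mathcal D$, and for $l\in\mathcal Q$ because $d_l\ge1$. Now (3.1) gives $|l|^{-1/8}\le10\,|l|\,|k|^{-1/2}$, that is, $|k|^{1/2}\le10\,|l|^{9/8}$. Raising this to the power $3/4$ proves the lemma. ∎

## 4. Small divisors: the renormalized nonlinearity

Fix $\varepsilon\in\mathcal D$ and $r\in\{0,\kappa'\}$. The value $r=\kappa'$ will give the solution, and the value $r=0$ will control its dependence on $\varepsilon$. Set also $\kappa''=(\kappa'+\kappa)/2$.

**Definition 4.** *For $k\ne0$ define the weights*

$$
X_k=\begin{cases}|k|,&k\in S,\\ |k|^{11/8},&k\notin S,\end{cases}\qquad\qquad
Y_k=\begin{cases}|k|^{11/8},&k\in S,\\ |k|,&k\notin S.\end{cases}
$$

*The Banach spaces $X$ and $Y$ consist of the functions in $\mathcal A_r$ for which, respectively,*

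$$
\|U\|_X=\sum_{k\neq0}X_k\,e^{r|k|}|U_k|<\infty,\qquad\|U\|_Y=\sum_{k\neq0}Y_k\,e^{r|k|}|U_k|<\infty. \tag{4.1}
$$

These spaces depend on $\varepsilon$. However, since $1\le X_k\le|k|^2$, we have uniformly in $\varepsilon$

$$
\|U\|_r\le\|U\|_X\le C\|U\|_{r'},\qquad\|KU\|_X\le4\|U\|_r, \tag{4.2}
$$

for $r'\in\{\kappa',\kappa''\}$ with $r'>r$.

We show that the propagator maps $Y$ to $X$ with small norm, and that the renormalized nonlinearity maps $X$ back to $Y$.

**Lemma 4.** *Suppose that $|\mu|,|\mu'|\le M$ and $(2\varepsilon)^{-1/8}\ge2M+2$. Then*

$$
\begin{aligned}
\|G_\varepsilon(\mu)W\|_X&\le C\varepsilon^{1/8}\|W\|_Y,\\
\|(G_\varepsilon(\mu)-G_\varepsilon(\mu'))W\|_X&\le C\varepsilon^{1/8}|\mu-\mu'|\,\|W\|_Y,\\
\|G_\varepsilon(\mu)W\|_X&\le C\varepsilon\,\|W\|_{\kappa''}.
\end{aligned}
$$

*Proof.* For the first two bounds, consider the function $\mu\mapsto g_k(d_k-\mu)$ on $[-M,M]$. It suffices to show that its sup norm and its Lipschitz constant are at most $C\varepsilon^{1/8}Y_k/X_k$.

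If $k\in S$, then $Y_k/X_k=|k|^{3/8}$. By (2.2) and Lemma 2(iii), both quantities are at most $|k|^{1/4}\le(2\varepsilon)^{1/8}|k|^{3/8}$.

If $k\in\mathcal P\setminus S$, then $Y_k/X_k=|k|^{-3/8}$. Lemma 2(ii) gives $|d_k-\mu|\ge|d_k|/2\ge1$. The function is thus $1/(d_k-\mu)$, and both quantities are at most $2/|d_k|\le2(2\varepsilon)^{1/8}|k|^{-3/8}$.

For the last bound, if $|k|\le1/(2\varepsilon)$ then $k\notin S$ and $|g_k(d_k-\mu)|\le2/|d_k|\le4\varepsilon$, by Lemma 2(i). Otherwise $|g_k(d_k-\mu)|\le|k|^{1/8}\le2\varepsilon|k|^{9/8}$. The powers of $|k|$ are absorbed because $\kappa''>r$. ∎

For odd $p\ge3$ define the $p$-linear map

$$
N^{(p)}(V_1,\dots,V_p)=\prod_{i=1}^pV_i-\sum_{i=1}^pV_i\,\Big\langle\prod_{l\ne i}V_l\Big\rangle .
$$

It preserves the parities, and $N^{(p)}(U,\dots,U)=U^p-p\langle U^{p-1}\rangle U$. Therefore

$$
N_\eta(U)=\sum_pc_p\,\eta^{(p-3)/2}\,N^{(p)}(U,\dots,U). \tag{4.3}
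$$

The following estimate is the main point of the proof.

**Lemma 5.** *One has $\ \|N^{(p)}(V_1,\dots,V_p)\|_Y\le10\,p^3\,\|V_1\|_X\cdots\|V_p\|_X$.*

*Proof.* The $k$-th Fourier coefficient of $N^{(p)}(V_1,\dots,V_p)$ is

$$
\sum_{k_1+\dots+k_p=k}\big(1-\#\{i:k_i=k\}\big)\,[V_1]_{k_1}\cdots[V_p]_{k_p}.
$$

By parity we may assume that $k$ and all the $k_i$ are non-zero. The factor in parentheses has modulus at most $p$, and it vanishes when exactly one $k_i$ equals $k$. Since $e^{r|k|}\le\prod_ie^{r|k_i|}$, it is enough to prove that $Y_k\le10p^2X_{k_1}\cdots X_{k_p}$ for all the remaining terms.

Relabel so that $|k_1|$ is the largest of the $|k_i|$, and put $\Pi=|k_2|\cdots|k_p|$. Then

$$
|k|\le p|k_1|,\qquad|k-k_1|\le p\,\Pi,\qquad1\le\Pi\le X_{k_2}\cdots X_{k_p}.
$$

We check that $Y_k\le10p^2X_{k_1}\Pi$ in each of the four possible cases.

1. If $k\notin S$, then $Y_k=|k|\le p|k_1|\le pX_{k_1}$.
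2. If $k\in S$ and $k_1\notin S$, then $Y_k=|k|^{11/8}\le p^2|k_1|^{11/8}=p^2X_{k_1}$.
3. If $k,k_1\in S$ and $k_1\neq k$, Lemma 3 gives $|k|^{3/8}\le10p\,\Pi$. Hence $Y_k=|k|\,|k|^{3/8}\le10p^2X_{k_1}\Pi$.
4. If $k_1=k\in S$, then $k_i=k$ for some $i\ge2$ as well, because otherwise the term vanishes. Hence $\Pi\ge|k|$ and $Y_k\le|k|^2\le X_{k_1}\Pi$. ∎

## 5. Construction of the solution

We now prove Proposition 1.

*The contraction.* Keep $\varepsilon\in\mathcal D$ and $r\in\{0,\kappa'\}$ fixed. By (4.2), there is a constant $B$, independent of $\varepsilon$ and $j$, such that the ball $\mathcal B=\{\|U\|_X\le B\}$ contains $u_0+h$ whenever $\|h\|_X\le1$.

A $p$-linear map of norm $b$, restricted to the diagonal, is bounded on $\mathcal B$ by $bB^p$ and has Lipschitz constant at most $pbB^{p-1}$ there. We apply this to the terms of (1.6) and (4.3), using the algebra property of $\|\cdot\|_r$ and Lemma 5. For small $\varepsilon_0$ the series converge geometrically. Thus the three maps

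$$
\nu_\eta:\mathcal B\to\mathbb R,\qquad N_\eta:\mathcal B\to Y,\qquad U\mapsto\frac{f_\eta(U)-U^3}{\eta}:\mathcal B\to\mathcal A_r
$$

are bounded by $C$ and have Lipschitz constant at most $C$. In the same way $\|N_\eta(u_0)\|_{\kappa''}\le C$. For small $\varepsilon_0$, Lemma 4 and (4.2) now give

$$
\|R_\varepsilon(u_0)\|_X\le C\eta,\qquad\|R_\varepsilon(U)-R_\varepsilon(V)\|_X\le C\varepsilon_0^{1/8}\|U-V\|_X\quad\text{for }U,V\in\mathcal B. \tag{5.1}
$$

The identity $L^{-1}W=W+3K[u_0^2\,L^{-1}W]$, together with Lemma 1 and (4.2), shows that

$$
\|L^{-1}W\|_X\le\|W\|_X+C\|W\|_r\le C\|W\|_X. \tag{5.2}
$$

Write $U=u_0+h$. Since $u_0=K[u_0^3]$, the equation (2.3) is equivalent to

$$
h=T_\varepsilon(h),\qquad T_\varepsilon(h)=L^{-1}\Big(K[3u_0h^2+h^3]+R_\varepsilon(u_0+h)\Big).
$$

By (4.2), (5.1) and (5.2), we have $\|T_\varepsilon(0)\|_X\le C\eta$, and on the ball $\|h\|_X\le\rho\le1$ the map $T_\varepsilon$ has Lipschitz constant at most $C(\rho+\varepsilon_0^{1/8})$. Choose first $\rho$ and then $\varepsilon_0$ so that, for both values of $r$, this Lipschitz constant is at most $1/2$ and $\|T_\varepsilon(0)\|_X\le\rho/2$. Then $T_\varepsilon$ is a contraction of the ball into itself.

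Let $h_\varepsilon$ be the fixed point for $r=\kappa'$, and set $U_\varepsilon=u_0+h_\varepsilon$. Then

$$
\|h_\varepsilon\|_{\kappa'}\le\|h_\varepsilon\|_X\le2\|T_\varepsilon(0)\|_X\le C\eta,\qquad|\nu_\eta(U_\varepsilon)|\le C. \tag{5.3}
$$

*Dependence on $\varepsilon$.* Let $\varepsilon,\varepsilon'\in\mathcal D$, and put $\eta'=j^2\varepsilon'$ and $\Lambda=|1/\varepsilon-1/\varepsilon'|$. From now on $X$ is the space associated with $\varepsilon$ and with $r=0$.

By (4.2) and (5.3), both $h_\varepsilon$ and $h_{\varepsilon'}$ have $X$-norm at most $C\varepsilon_0$, which is less than $\rho$ for small $\varepsilon_0$. The contraction property of $T_\varepsilon$ gives

$$
\|h_\varepsilon-h_{\varepsilon'}\|_X\le\tfrac12\|h_\varepsilon-h_{\varepsilon'}\|_X+\|T_\varepsilon(h_{\varepsilon'})-T_{\varepsilon'}(h_{\varepsilon'})\|_X.
$$

Hence, by (5.2),

$$
\|U_\varepsilon-U_{\varepsilon'}\|_X\le C\,\|R_\varepsilon(V)-R_{\varepsilon'}(V)\|_X,\qquad V=U_{\varepsilon'}. \tag{5.4}
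$$

Here $V$ is a fixed function with $\|V\|_{\kappa'}\le B$. By (1.6), the functions $f_\eta(V),N_\eta(V)\in\mathcal A_{\kappa'}$ and the number $\nu_\eta(V)$ are power series in $\eta$. They and their $\eta$-derivatives are bounded by $C$ on $[0,\varepsilon_0]$. We also have

$$
|\eta-\eta'|=j^2\varepsilon\varepsilon'\Lambda\le\Lambda,\qquad|d_k(\varepsilon)-d_k(\varepsilon')|\le|k|^2\Lambda.
$$

The bounds (2.2) therefore give

$$
\big|[R_\varepsilon(V)-R_{\varepsilon'}(V)]_k\big|\le C\Lambda\,|k|^3e^{-\kappa'|k|}.
$$

Since $r=0$, the right-hand side of (5.4) is at most $C\Lambda$. It follows that

$$
|\nu_\eta(U_\varepsilon)-\nu_{\eta'}(U_{\varepsilon'})|\le|\nu_\eta(U_\varepsilon)-\nu_\eta(V)|+|\nu_\eta(V)-\nu_{\eta'}(V)|\le C\Lambda.
$$

With (5.3), this proves Proposition 1. ∎

## 6. Measure of the excluded frequencies

We prove Proposition 2. Take $\varepsilon_0\le1/50$ such that $(2\varepsilon_0)^{-1/8}\ge2C_0+2$. The set to be estimated is the union over $k\in\mathcal P$ of the Borel sets

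$$
I_k=\big\{\varepsilon\in E\cap(0,\delta]:\ |d_k(\varepsilon)-\mu(\varepsilon)|<|k|^{-1/8}\big\}.
$$

Let $\varepsilon\in I_k$. Then $|d_k(\varepsilon)|<C_0+1$, so $k\in S_\varepsilon$ by Lemma 2(ii). By Lemma 2(iii), $|n|\ge|k|/3$ and $|k|>1/(2\delta)\ge\max\{25,2C_0\}$. This gives two lower bounds:

$$
|m^2-n^2|\ge|k|\ge2C_0,\qquad|m^2-n^2|=\varepsilon\,|n^2-d_k(\varepsilon)|\ge\varepsilon\Big(\frac{|k|^2}9-|k|^{1/2}\Big)\ge\frac{\varepsilon|k|^2}{10}.
$$

Let $\varepsilon'$ be any other point of $I_k$, and put $\Lambda=|1/\varepsilon-1/\varepsilon'|$. By (1.7) and (2.5),

$$
|m^2-n^2|\,\Lambda=|d_k(\varepsilon)-d_k(\varepsilon')|\le2|k|^{-1/8}+C_0\Lambda.
$$

The first lower bound lets us absorb the term $C_0\Lambda$, and the second then yields

$$
|\varepsilon-\varepsilon'|=\varepsilon\varepsilon'\Lambda\le\frac{4\varepsilon\varepsilon'|k|^{-1/8}}{|m^2-n^2|}\le40\,\delta\,|k|^{-17/8}.
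$$

Thus $I_k$ has diameter at most $40\,\delta|k|^{-17/8}$, and it is empty unless $|k|>1/(2\delta)$. There are $4s$ points of $\mathbb Z^2$ with $|k|=s$, so

$$
\operatorname{meas}\bigcup_kI_k\le160\,\delta\sum_{s>1/(2\delta)}s^{-9/8}\le C\delta^{9/8}.
$$

This proves Proposition 2. ∎

## 7. Remarks on the statement

*The factor $j^2$ in (1.5) cannot be removed in general.* Suppose that $c_5\ne0$ and that $\eta$ is small. Let $U=u_0+h$ be any solution of (1.8) with $\|h\|_0\le1$. Subtracting $u_0=K[u_0^3]$ from the Q equation gives

$$
\eta\,|c_5|\,\|K[u_0^5]\|_0\le C\|h\|_0+C\eta^2.
$$

We have $K[u_0^5]\neq0$, because the Fourier coefficients of $u_0$ are supported on $\mathcal Q$ and $\langle u_0^5\,u_0\rangle>0$. Hence $\|h\|_0\ge j^2\varepsilon/C$.

*The sign in $\omega_\varepsilon$ is forced.* With the opposite choice $\omega^2=1+\sigma\varepsilon$, the Q equation would read $-n^2U_k=[f_\eta(U)]_k$. A sequence of solutions converging to $u_0$ as $\varepsilon\to0$ would then give $u_0=-K[u_0^3]=-u_0$, which is false.

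## Appendix A1. Existence of a solution of (1.2)

For $\lambda\ge0$ let $y_\lambda$ solve $\ddot y+\lambda y+y^3=0$ with $y(0)=0$ and $\dot y(0)=1$. Its orbit is the closed curve $\dot y^2+\lambda y^2+y^4/2=1$. So $y_\lambda$ is odd and periodic, its minimal period $T_\lambda$ is continuous in $\lambda$, and $y_\lambda^2\le\sqrt2$.

The continuous function $3\langle y_\lambda^2\rangle-\lambda$ is positive at $\lambda=0$ and negative at $\lambda=5$. Choose $\lambda$ where it vanishes, and set $s=T_\lambda/2\pi$. Then $a_0(\xi)=s\,y_\lambda(s\xi)$ is odd, has minimal period $2\pi$, and solves (1.2).

Every solution of (1.2) solves a polynomial differential equation with constant coefficients, and is therefore analytic.

## Appendix A2. Proof of Lemma 1

The nondegeneracy of $a_0$ is known; see [3], [11], and [2] for related equations. The argument below needs neither elliptic functions nor a Green operator. Write $a=a_0$ and $c=\langle a^2\rangle>0$.

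For $2\pi$-periodic $\psi$ and $\chi$, the Fourier coefficient of $\psi(t+x)\chi(t-x)$ at $(n,n)$ is $\psi_n\langle\chi\rangle$. Odd functions have zero average, so (1.2) gives

$$
[u_0^3]_{(n,n)}=[a^3+3ca]_n=n^2a_n.
$$

The coefficients at $(n,-n)$ follow by parity in $x$. Thus $u_0=K[u_0^3]$.

The operator $K$ is compact on $\mathcal A_r$, being a Fourier multiplier which tends to zero at infinity. By the Fredholm alternative, it is enough to show that $L$ is injective.

Suppose $Lh=0$. Then $h=3K[u_0^2h]$, so $h=b(t+x)-b(t-x)$ with $b$ odd, $2\pi$-periodic and of class $C^2$. Taking the coefficients at $(n,n)$ as before, we find

$$
\ddot b=-3cb-3a^2b-6\beta a,\qquad\beta=\langle ab\rangle. \tag{A2.1}
$$

We first compute the Wronskian $w=\dot a\dot b-\ddot ab$. By (1.2) and (A2.1), $\dot w=-6\beta a\dot a$, so $w+3\beta a^2$ is constant. The same two equations give

$$
\langle\ddot ab\rangle=\langle a\ddot b\rangle=-9c\beta-3\langle a^3b\rangle=3\langle\ddot ab\rangle.
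$$

Hence $\langle w\rangle=-2\langle\ddot ab\rangle=0$, and

$$
w=3\beta\,(c-a^2). \tag{A2.2}
$$

Next let $A=\max|a|$ and $q=6c+A^2+a^2>0$. Conservation of energy and the equation (1.2) can be written, respectively, as

$$
2\dot a^2=(A^2-a^2)\,q,\qquad a\,(A^2-a^2)=aq+2\ddot a.
$$

They imply

$$
\frac{d}{d\xi}\Big(\frac{\dot a}q\Big)=\frac{\ddot a-a(A^2-a^2)}q=-a-\frac{\ddot a}q,\qquad\text{and so}\qquad\frac d{d\xi}\Big(\frac{\dot a\,b}q\Big)=\frac wq-ab.
$$

Averaging the last identity and using (A2.2), we obtain

$$
\beta=\beta\,\Big\langle\frac{3(c-a^2)}q\Big\rangle.
$$

Since $3(c-a^2)/q\le1/2$, this forces $\beta=0$, and then $w=0$.

At $\xi=0$ we have $b(0)=0$, so $\dot a(0)\dot b(0)=0$. Here $\dot a(0)\neq0$, because $a(0)=0$ and $a$ is not identically zero. Thus $b$ solves the homogeneous linear equation $\ddot b=-3(c+a^2)b$ with $b(0)=\dot b(0)=0$, and $b=0$. ∎

## References

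[1] T. Alazard, C. Shao, *KAM via standard fixed point theorems*, arXiv:2312.13971.

[2] P. Baldi, M. Berti, *Periodic solutions of nonlinear wave equations for asymptotically full measure sets of frequencies*, Rend. Lincei Mat. Appl. **17** (2006), 257–277.

[3] D. Bambusi, S. Paleari, *Families of periodic solutions of resonant PDEs*, J. Nonlinear Sci. **11** (2001), 69–87.

[4] M. Berti, Ph. Bolle, *Periodic solutions of nonlinear wave equations with general nonlinearities*, Comm. Math. Phys. **243** (2003), 315–328.

[5] M. Berti, Ph. Bolle, *Cantor families of periodic solutions for completely resonant nonlinear wave equations*, Duke Math. J. **134** (2006), 359–419.

[6] M. Berti, Ph. Bolle, *Cantor families of periodic solutions of wave equations with $C^k$ nonlinearities*, NoDEA Nonlinear Differential Equations Appl. **15** (2008), 247–276.

[7] J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I and II*, Geom. Funct. Anal. **3** (1993), 107–156 and 209–262.

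[8] W. Craig, C.E. Wayne, *Newton's method and periodic solutions of nonlinear wave equations*, Comm. Pure Appl. Math. **46** (1993), 1409–1498.

[9] J.-M. Delort, *Periodic solutions of nonlinear Schrödinger equations: a paradifferential approach*, Anal. PDE **4** (2011), 639–676.

[10] F. Ficek, *Time-periodic solutions to the cubic wave equation: an elementary constructive approach*, arXiv:2510.20054.

[11] G. Gentile, V. Mastropietro, M. Procesi, *Periodic solutions for completely resonant nonlinear wave equations with Dirichlet boundary conditions*, Comm. Math. Phys. **256** (2005), 437–490. Statements and section numbers are quoted from the preprint arXiv:math/0402262.

[12] B.V. Lidskiĭ, E.I. Shul'man, *Periodic solutions of the equation $u_{tt}-u_{xx}+u^3=0$*, Funct. Anal. Appl. **22** (1988), 332–333.

[13] P.H. Rabinowitz, *Free vibrations for a semilinear wave equation*, Comm. Pure Appl. Math. **31** (1978), 31–68.

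[14] A. Weinstein, *Normal modes for nonlinear Hamiltonian systems*, Invent. Math. **20** (1973), 47–57.
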